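\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\w}{\mathfrak w}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\oo}{{\ddot o}}
\newcommand{\pp}{\mathsf p}
\newcommand{\RR}{\mathsf R}
\newcommand{\Gr}{\Gamma_{\mathsf r}}
\newcommand{\Gs}{\Gamma_{\mathsf s}}
\newcommand{\Gh}{\Gamma_{\h}}
\DeclareMathOperator{\Span}{span}

\begin{document}

\begin{flushleft}
{\Large\bf A short proof of the factorisation of the\\[0.5ex]
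monodromy matrix of an indefinite canonical system}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent
\textbf{Abstract:}
M.~Langer and H.~Woracek recently expressed the monodromy matrix of a canonical system with an inner singularity as a product in which the Hamiltonian function and the discrete parameters occur in different factors. We give a short proof of their theorem in its full generality. The interface condition is obtained by telescoping Green's identity, and the determinant formulae by evaluating a Wronskian at the singularity. The existence of the regularised boundary values is proved directly, by a compactness argument for a companion matrix.

\medskip\noindent
\textbf{AMS MSC 2020:} 34B05, 34B20, 47B50
}

\section{Introduction}

Consider the canonical system
\begin{equation}\label{eq:sys}
	y'(t)=zJH(t)y(t),\qquad J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad z\in\C,
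\end{equation}
on an interval $[s_-,s_+]$, with a real and positive semi-definite $2\times2$-matrix function $H$. For integrable $H$ the direct problem is solved by integrating
\begin{equation}\label{eq:mat}
	\frac{\partial}{\partial t}W(t,z)J=zW(t,z)H(t)
\end{equation}
from $W(s_-,z)=I$ up to the monodromy matrix $W(s_+,z)$. Equation \eqref{eq:mat} says that the columns of $W^T$ solve \eqref{eq:sys}.

In the Pontryagin space theory of Kaltenb\"ack and Woracek \cite{KW4,KW5}, the function $H$ may fail to be integrable at an inner point $\sigma$, and finitely many real parameters are attached to this point. Such data $\h$ still determine a solution $W_\h$ of \eqref{eq:mat} on both sides of $\sigma$. However, its part to the right of $\sigma$ is defined through an operator model. Langer and Woracek \cite[Theorem~4.12]{LW26} showed how to compute it from the differential equation:
\[
	W_\h(t,z)=U^-(z)\begin{pmatrix}1&0\\ \pp(z)&1\end{pmatrix}U^+(z)^{-1}V(t,z),\qquad t>\sigma.
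\]
Here $V$ is any invertible solution of \eqref{eq:mat} to the right of $\sigma$, the matrices $U^\pm$ consist of regularised boundary values at $\sigma$, and the coefficients of the polynomial $\pp$ are, up to sign, the discrete parameters. Regularised boundary values had been studied before in \cite{LW13,LW23}.

The proof in \cite{LW26} has four parts. First, all elements of the model relation are described in coordinates, extending \cite{LW11}. Next, the resulting equations are solved for eigenvectors by several inductions. The convergence of the second component of a solution at $\sigma$ is then taken from \cite[Theorem~4.21]{LW13}. Finally, bijectivity of the boundary maps and the determinant formulae are obtained from auxiliary indefinite Hamiltonians, with cases according to the side on which the singularity is stronger.

Our aim is a shorter proof, which needs none of these four parts. Instead of computing an eigenvector, we pair it with two chains of elements that occur in the definition of the model, and sum. This gives the interface condition. The convergence at $\sigma$ is proved from scratch in Lemma~\ref{lem:w}, and bijectivity and both determinant formulae follow from a single Wronskian. The main result is Theorem~\ref{thm:main}.

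Two comments on sources are in order.
\begin{itemize}[label=$\triangleright$,leftmargin=*]
\item
From the literature we use only the construction of the objects that appear in the theorem, namely the functions $\w_n$, the model and $W_\h$. The relevant facts from \cite{KW4,KW5} are stated in Sections~\ref{sec:pos} and~\ref{sec:ind}. No result of \cite{LW11,LW13,LW23,LW26} is used.
\item
The theorems, and the plan of proving the factorisation through an interface condition, are due to Langer and Woracek. They also apply Green's identity to the elements $p_k$ below, one at a time, when describing the model relation. Our formulae \eqref{eq:key} and \eqref{eq:S} correspond to their Lemmas~4.7 and~4.8. Lemma~\ref{lem:B} is standard; cf.\ \cite{HSW,KWHS}. Lemma~\ref{lem:w} replaces the appeal to \cite{LW13}, and we claim no novelty for its statement.
\end{itemize}

\section{Preliminaries I.\\ The Hamiltonian function}\label{sec:pos}

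Fix real numbers $s_-<\sigma<s_+$ and put $I_-:=[s_-,\sigma)$, $I_+:=(\sigma,s_+]$, $e_1:=\binom10$, $e_2:=\binom01$. Let
\[
	H=\begin{pmatrix}h_1&h_3\\h_3&h_2\end{pmatrix}
\]
be real, positive semi-definite and non-zero a.e. We assume that $H$ is integrable on compact subsets of $I_-\cup I_+$, but on neither $I_-$ nor $I_+$. With
\[
	m_1(t):=\Bigl|\int_\sigma^t h_1\Bigr|,\qquad m_2(t):=\Bigl|\int_{s_\pm}^t h_2\Bigr|,\qquad t\in I_\pm,
\]
we further assume the conditions
\[
	\textsf{(I)}\quad\int_{I_\pm}h_1<\infty,\qquad\qquad
	\textsf{(HS)}\quad\int_{I_\pm}m_2h_1<\infty .
\]
In particular, $m_2(t)\to\infty$ as $t\to\sigma$.

Let $\LL_\pm$ be the Hilbert space of measurable $f\colon I_\pm\to\C^2$ with $\|f\|^2:=\int_{I_\pm}f^*Hf<\infty$, modulo functions with $Hf=0$ a.e. Then $e_1\in\LL_\pm$ and $e_2\notin\LL_\pm$. An interval is \emph{indivisible} if the range of $H$ is a.e.\ spanned by one fixed real vector $\xi$ on it. The space $L^2(H)$ consists of those $f\in\LL_-\oplus\LL_+$ for which $\xi^Tf$ is constant on each such interval.

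An equation $f'=JHg$ is always understood to include local absolute continuity of $f$ on $I_\pm$. It implies the constancy condition just mentioned, because $\xi^TJ\xi=0$. If also $u'=JHv$, then
\begin{equation}\label{eq:lag}
	(u^TJf)'=v^THf-u^THg .
\end{equation}

\begin{definition}
Put $(\mathcal If)(t):=\int_{s_\pm}^tJHf$ for $t\in I_\pm$. We denote by $\Delta_\pm$ the least $n$ such that $\mathcal I^ne_2+\sum_{k<n}\mathcal I^ka_k\in\LL_\pm$ for some $a_0,\dots,a_{n-1}\in\C^2$. We assume that $\Delta_-$ and $\Delta_+$ are finite, and set $\Delta:=\max\{\Delta_-,\Delta_+\}\ge1$.
\end{definition}

\noindent
By \cite[Section~3]{KW4}, on each of the intervals $I_\pm$ there is a unique sequence of functions $\w_n$ with
\begin{equation}\label{eq:w}
	\w_0=e_2,\qquad \w_{n+1}'=JH\w_n,\qquad \w_n(s_\pm)\in\C e_2,\qquad
	\w_n\in\LL_\pm\ \text{ for }n\ge\Delta_\pm .
\end{equation}
Uniqueness implies that the $\w_n$ are real. By the minimality of $\Delta_\pm$, the functions $\w_0,\dots,\w_{\Delta_\pm-1}$ are linearly independent modulo $\LL_\pm$.

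\section{Preliminaries II.\\ The indefinite model}\label{sec:ind}

\subsection{The data}

\begin{definition}
An \emph{elementary indefinite Hamiltonian of kind} (A) is a tuple $\h=\langle H;\oo,b_j;d_j\rangle$ of the following data.
\begin{enumerate}[label={\rm(\roman*)}]
\item A function $H$ as in Section~\ref{sec:pos} such that, on at least one side of $\sigma$, no interval with endpoint $\sigma$ is indivisible.
\item Real numbers $d_0,\dots,d_{2\Delta-1}$.
\item An integer $\oo\ge0$ and real numbers $b_1,\dots,b_\oo$, with $b_1\ne0$ if $\oo>0$.
\end{enumerate}
\end{definition}

\noindent
Such an $\h$ is fixed from now on.

\subsection{The model and the matrix {\boldmath$W_\h$}}

In \cite[\S4.2]{KW4} a Pontryagin space $\mathcal P$, a linear relation $T\subseteq\mathcal P\times\mathcal P$ and a boundary map $\Gh$ are associated with $\h$. The map $\Gh$ assigns to $(F;G)\in T$ two vectors $\Gh(F;G)(s_\pm)\in\C^2$. We recall the construction in the notation of \cite[\S3.2]{LW26}.

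In the coordinates of \cite[(4.10)]{KW4}, an element of $\mathcal P$ is a triple $F=(f,\xi,\alpha)$ with $\xi=(\xi_i)_{i=0}^{\Delta-1}\in\C^\Delta$, $\alpha\in\C^\oo$ and \emph{function part}
\[
	f=\tilde f+\sum_{i=0}^{\Delta-1}\lambda_i\w_i,\qquad \tilde f\in L^2(H),\ \lambda_i\in\C .
\]
Its inner product with $G=(\tilde g+\sum\mu_i\w_i,\eta,\beta)$ is
\[
	[F,G]=\int_{s_-}^{s_+}\tilde g^*H\tilde f
	+\sum_{i=0}^{\Delta-1}\bigl(\lambda_i\overline{\eta_i}+\xi_i\overline{\mu_i}\bigr)+[\alpha,\beta]_b ,
\]
where $[\cdot,\cdot]_b$ is a Hermitian form determined by the $b_j$, whose entries we shall not need. With the unit vectors $\varepsilon_0,\dots,\varepsilon_{\Delta-1}$ of $\C^\Delta$, the distinguished elements of $\mathcal P$ are\footnote{In some intermediate lines of the proof of \cite[Theorem~3.7]{LW26}, $\delta_0$ is printed with the opposite sign and $q$ with a factor $\frac12$ in its second entry. The normalisation given here is the one that agrees with the statement of that theorem.}
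\begin{gather*}
	\delta_k:=(0,-\varepsilon_k,0),\qquad p_k:=\bigl(\w_k,(\tfrac12d_{k+i})_{i=0}^{\Delta-1},0\bigr),\qquad 0\le k<\Delta,\\
	q:=\bigl(\w_\Delta,(d_{\Delta+i})_{i=0}^{\Delta-1},0\bigr),
\end{gather*}
and the unit vectors $\delta_\Delta,\dots,\delta_{\Delta+\oo-1}$ of the factor $\C^\oo$. Thus
\begin{equation}\label{eq:ip}
	[F,\delta_k]=-\lambda_k\quad(0\le k<\Delta),\qquad
	[F,q]=\int_{s_-}^{s_+}\w_\Delta^TH\tilde f+\sum_{i=0}^{\Delta-1}d_{\Delta+i}\lambda_i .
\end{equation}
We abbreviate
\[
	p_\Delta:=q+\sum_{k=\Delta}^{\Delta+\oo-1}b_{\Delta+\oo-k}\delta_k,\qquad p_{-1}:=0,\qquad d_{-1}:=0 .
\]

We use four properties of $T$ and $\Gh$. The first two are part of their construction in \cite[\S4.2]{KW4}; see in particular Definition~4.11 there. The last two say that the model is a boundary triple of defect~$2$ with property~(E); see \cite[Theorem~5.1]{KW4}.

\begin{enumerate}[label={\rm(T\arabic*)},leftmargin=*]
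\item\label{T1}
The relation $T$ contains the following pairs, with the indicated boundary values.
\[
\begin{array}{lll}
	(\delta_{k-1};\delta_k), & 1\le k<\Delta+\oo: & 0\text{ at }s_-\text{ and }s_+;\\[0.5ex]
	(p_k;p_{k-1}+d_{k-1}\delta_0), & 0\le k\le\Delta: & \w_k(s_-)\text{ and }\w_k(s_+);\\[0.5ex]
	(0;\pm\delta_0), & \text{if $I_\pm$ is indivisible}: & e_1\text{ at }s_\pm,\ 0\text{ at }s_\mp .
\end{array}
\]
\item\label{T2}
If $(F;G)\in T$, then the function parts of $F$ and $G$ have representatives with $f'=JHg$. If $I_\pm$ is not indivisible, then $\Gh(F;G)(s_\pm)=f(s_\pm)$.
\item\label{T3}
For $(F;G),(X;Y)\in T$, Green's identity holds:
\[
	[G,X]-[F,Y]=-\Gh(X;Y)^*J\,\Gh(F;G)\Big|_{s_-}^{s_+}.
\]
\item\label{T4}
For every $z\in\C$, both maps $F\mapsto\Gh(F;zF)(s_\pm)$ are bijections from $\ker(T-z)$ onto $\C^2$.
\end{enumerate}

\noindent
The matrix $W_\h(\cdot,z)$ is the solution of \eqref{eq:mat} on $I_-\cup I_+$ determined by $W_\h(s_-,z)=I$ and
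\begin{equation}\label{eq:W}
	\Gh(F;zF)(s_+)=W_\h(s_+,z)^T\,\Gh(F;zF)(s_-),\qquad F\in\ker(T-z);
\end{equation}
see \cite[Definition~4.3 and Theorem~5.1]{KW5}. Its value at $s_+$ is the \emph{monodromy matrix} of $\h$.

\section{Solution of the direct problem}

\subsection{Boundary values and the interface condition}

\begin{definition}
Set
\[
	\pp(z):=-\sum_{k=0}^{2\Delta-1}d_kz^{k+1}+\sum_{j=1}^{\oo}b_jz^{2\Delta+\oo+1-j},\qquad
	\RR(z):=\begin{pmatrix}1&\pp(z)\\0&1\end{pmatrix}.
\]
The \emph{regularised boundary values} of a solution $f$ of \eqref{eq:sys} on $I_\pm$ are
\begin{align}
	\Gr^\pm f&:=\lim_{x\to\sigma\pm}f(x)_2,\label{eq:Gr}\\
	\Gs^\pm(z)f&:=\lim_{x\to\sigma\pm}\sum_{n=0}^\Delta z^n\w_n(x)^TJ
	\Bigl(f(x)-(\Gr^\pm f)\sum_{j=\Delta+1}^{2\Delta-n}z^j\w_j(x)\Bigr).\label{eq:Gs}
\end{align}
We write $\Gamma^\pm(z)f:=(\Gs^\pm(z)f,\ \Gr^\pm f)^T$, and apply $\Gamma^\pm(z)$ to matrices column by column.
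\end{definition}

\begin{theorem}\label{thm:bv}
For every $z\in\C$ the following statements hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item The limits \eqref{eq:Gr} and \eqref{eq:Gs} exist for every solution of \eqref{eq:sys} on $I_\pm$.
\item Any two solutions $f,g$ on $I_\pm$ satisfy
\[
	\det\bigl(\Gamma^\pm(z)f,\ \Gamma^\pm(z)g\bigr)=\det\bigl(f(t),g(t)\bigr),\qquad t\in I_\pm .
\]
In particular, $\Gamma^\pm(z)$ maps the space of solutions bijectively onto $\C^2$.
\item We have $\Gamma^+(z)W_\h(\cdot,z)^T=\RR(z)\,\Gamma^-(z)W_\h(\cdot,z)^T$.
\end{enumerate}
\end{theorem}

\noindent
We prepare the proof with three lemmas. The first two involve only $H$ on one of the intervals $I_\pm$. Put
\[
	\DD_\pm:=\{y\in\LL_\pm : y'=JHk\text{ for some }k\in\LL_\pm\},
\]
regarded as a space of functions, and for $k\in\LL_\pm$ let
\[
	(Bk)(t):=\Bigl(-\int_{s_\pm}^te_2^THk,\ \ \int_\sigma^te_1^THk\Bigr)^T,\qquad t\in I_\pm .
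\]
Then $(Bk)'=JHk$.

\begin{lemma}\label{lem:B}
The operator $B$ is compact on $\LL_\pm$. For $y,u\in\DD_\pm$ we have $y(x)_2\to0$ and $u(x)^TJy(x)\to0$ as $x\to\sigma$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
	|(Bk)_1|\le\sqrt{m_2}\,\|k\|,\qquad |(Bk)_2|\le\sqrt{m_1}\,\|k\| .
\end{equation}
Hence $(Bk)^*H(Bk)\le2(m_2h_1+m_1h_2)\|k\|^2$, which is integrable by \textsf{(HS)} and Fubini's theorem. If $k_n\to0$ weakly, then $Bk_n\to0$ pointwise, and therefore in norm by dominated convergence. So $B$ is compact.

If $y'=JHk$ with $y,k\in\LL_\pm$, then $y-Bk$ is a constant in $\LL_\pm$, hence a multiple of $e_1$. By \eqref{eq:CS}, $y_1=O(\sqrt{m_2})$ and $y_2=O(\sqrt{m_1})$ at $\sigma$, and likewise for $u$. It remains to note that $m_1(x)\to0$ and $m_1(x)m_2(x)\le|\int_\sigma^xm_2h_1|\to0$.
\end{proof}

\begin{lemma}\label{lem:w}
For every $n\ge1$ we have $\beta_n(x):=\w_n(x)_2\to0$ as $x\to\sigma\pm$.
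\end{lemma}

\begin{proof}
Let $N:=\Delta_\pm$. For $n>N$ we have $\w_n\in\DD_\pm$, and Lemma~\ref{lem:B} applies. We treat $\beta_1,\dots,\beta_N$ simultaneously.

Let $\chi_x$ be the indicator function of the interval between $s_\pm$ and $x$, and let $E_x\subseteq\LL_\pm$ be the space of all
\[
	u=\chi_x\sum_{n=0}^{N-1}a_n\w_n,\qquad a\in\C^N .
\]
For fixed $a\ne0$, the norm $\|u\|$ increases to $\infty$ as $x\to\sigma$, by linear independence modulo $\LL_\pm$. By Dini's theorem this is uniform on the sphere $|a|=1$. Thus, for $x$ near $\sigma$, the functions $\chi_x\w_0,\dots,\chi_x\w_{N-1}$ are a basis of $E_x$, and the coefficients of unit vectors of $E_x$ tend to $0$ uniformly as $x\to\sigma$.

For $n\ge1$ we have
\[
	\chi_xB(\chi_x\w_{n-1})=\chi_x\bigl(\w_n-\beta_n(x)\w_0\bigr).
\]
Indeed, between $s_\pm$ and $x$ both sides have the same derivative, their first components vanish at $s_\pm$, and their second components vanish at $x$. Consequently,
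\[
	C_xu:=\chi_xBu-a_{N-1}\chi_x\w_N
\]
defines an operator on $E_x$. Its matrix in the above basis has first row $(-\beta_1(x),\dots,-\beta_N(x))$, ones on the subdiagonal, and zeros elsewhere. This is a companion matrix, so
\begin{equation}\label{eq:char}
	\det(\zeta-C_x)=\zeta^N+\beta_1(x)\zeta^{N-1}+\dots+\beta_N(x).
\end{equation}

Choose unit vectors $u_x\in E_x$ with $\|C_xu_x\|=\|C_x\|$. Their coefficient vectors $a(x)$ tend to $0$. Hence $u_x\to0$ uniformly on compact subsets of $I_\pm$, and so weakly in $\LL_\pm$. Since $B$ is compact and $\w_N\in\LL_\pm$,
\[
	\|C_x\|\le\|Bu_x\|+|a(x)|\,\|\w_N\|\to0 .
\]
Therefore all zeros of \eqref{eq:char} tend to $0$, and with them $\beta_1(x),\dots,\beta_N(x)$.
\end{proof}

\noindent
Now fix $z\in\C$ and write
\[
	v_n:=z^n\w_n,\qquad v_{-1}:=0,\qquad P:=v_0+\dots+v_\Delta ,
\]
so that $v_n'=zJHv_{n-1}$ and $P'=zJH(P-v_\Delta)$.

\begin{lemma}\label{lem:eig}
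Let $F\in\ker(T-z)$. The function part of $F$ has a representative $f$ that solves \eqref{eq:sys} on $I_-\cup I_+$ and satisfies $f(s_\pm)=\Gh(F;zF)(s_\pm)$. With $\lambda:=-[F,\delta_0]$ we have
\begin{equation}\label{eq:dec}
	\tilde f=f-\lambda\sum_{n=0}^{\Delta-1}v_n\in L^2(H),\qquad
	(f-\lambda P)|_{I_\pm}\in\DD_\pm,\qquad \Gr^\pm f=\lambda,
\end{equation}
and
\begin{equation}\label{eq:key}
	P^TJf\Big|_{s_-}^{s_+}+z\int_{s_-}^{s_+}v_\Delta^TH\tilde f=\lambda\,\pp(z).
\end{equation}
\end{lemma}

\begin{proof}
By \ref{T2} there is a representative $f$ that solves \eqref{eq:sys}. We apply Green's identity \ref{T3} to $(F;zF)$ and the pairs in \ref{T1}.

The pairs $(\delta_{k-1};\delta_k)$ give $[F,\delta_k]=z[F,\delta_{k-1}]$, that is,
\begin{equation}\label{eq:delta}
	[F,\delta_k]=-\lambda z^k,\qquad 0\le k<\Delta+\oo .
\end{equation}
By \eqref{eq:ip}, $\lambda_k=\lambda z^k$ for $k<\Delta$, which is the first assertion in \eqref{eq:dec}. The second follows because $f-\lambda P=\tilde f-\lambda v_\Delta$ is square integrable and has derivative $zJH\tilde f$. Lemmas~\ref{lem:B} and~\ref{lem:w} now give the third.

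If $I_\pm$ is not indivisible, then $f(s_\pm)=\Gh(F;zF)(s_\pm)$ by \ref{T2}. If it is, then $H=h_2e_2e_2^T$ on $I_\pm$ by \textsf{(I)}, so $f_2$ is constant there and equals $\lambda$. The pair $(0;\pm\delta_0)$ gives $\Gh(F;zF)(s_\pm)_2=\lambda$ as well. We match the first components by adding a constant multiple of $e_1$ to $f$ on $I_\pm$; this affects nothing proved so far.

Finally, the pairs $(p_k;p_{k-1}+d_{k-1}\delta_0)$ give
\[
	z[F,p_k]-[F,p_{k-1}]+\lambda d_{k-1}=-\w_k^TJf\Big|_{s_-}^{s_+},\qquad 0\le k\le\Delta .
\]
After multiplication by $z^k$ the sum over $k$ telescopes to
\[
	z^{\Delta+1}[F,p_\Delta]+\lambda\sum_{k=0}^{\Delta-1}d_kz^{k+1}=-P^TJf\Big|_{s_-}^{s_+}.
\]
By \eqref{eq:ip} and \eqref{eq:delta},
\[
	[F,p_\Delta]=\int_{s_-}^{s_+}\w_\Delta^TH\tilde f+\lambda\sum_{i=0}^{\Delta-1}d_{\Delta+i}z^i
	-\lambda\sum_{j=1}^{\oo}b_jz^{\Delta+\oo-j}.
\]
Substituting this yields \eqref{eq:key}.
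\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bv}]
By \ref{T4}, every solution on $I_-$ or $I_+$ is the restriction of a function $f$ as in Lemma~\ref{lem:eig}. By \ref{T4} and \eqref{eq:W}, these functions are exactly the functions $W_\h(\cdot,z)^Tc$ with $c\in\C^2$.

\medskip\noindent
(i) and (iii). Let $f$ be such a function. We know that $\Gr^-f=\Gr^+f=\lambda$. Grouping terms by the value of $n+j$, we write the expression under the limit in \eqref{eq:Gs} as
\[
	S=P^TJf-\lambda\sum_{l=0}^{\Delta-1}\ \sum_{n=0}^{l}v_n^TJv_{\Delta+1+l-n}.
\]
By \eqref{eq:lag}, $(P^TJf)'=-zv_\Delta^THf$, and the derivative of the inner sum is
\[
	z\sum_{n=0}^l\bigl(v_{n-1}^THv_{\Delta+l-(n-1)}-v_n^THv_{\Delta+l-n}\bigr)=-zv_\Delta^THv_l .
\]
Hence
\begin{equation}\label{eq:S}
	S'=-zv_\Delta^TH\tilde f .
\end{equation}
Since $v_\Delta$ and $\tilde f$ belong to $L^2(H)$, this is integrable, and both limits $S(\sigma\pm)$ exist. Moreover, $S=P^TJf$ at $s_\pm$, because all $v_n(s_\pm)$ are multiples of $e_2$. Integrating \eqref{eq:S} over $I_-$ and $I_+$ and using \eqref{eq:key}, we obtain
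\[
	\Gs^+(z)f-\Gs^-(z)f=P^TJf\Big|_{s_-}^{s_+}+z\int_{s_-}^{s_+}v_\Delta^TH\tilde f=\pp(z)\,\Gr^-f .
\]
Together with $\Gr^+f=\Gr^-f$, this is (iii).

\medskip\noindent
(ii). The Wronskian $\det(f,g)=g^TJf$ is constant on $I_\pm$ by \eqref{eq:lag}. Both sides of the asserted identity are alternating bilinear forms on the two-dimensional space of solutions, so it suffices to check one basis $f,g$. Choose it with $\Gr^\pm f=0$. By \eqref{eq:dec}, both $f$ and $g-(\Gr^\pm g)P$ belong to $\DD_\pm$. Lemma~\ref{lem:B} therefore gives
\[
	g^TJf=(\Gr^\pm g)\lim_{x\to\sigma\pm}P(x)^TJf(x)=(\Gr^\pm g)\bigl(\Gs^\pm(z)f\bigr)
	=\det\bigl(\Gamma^\pm(z)f,\ \Gamma^\pm(z)g\bigr).\qedhere
\]
\end{proof}

\subsection{The product formula}

We can now deduce \cite[Theorem~4.12]{LW26}.

\begin{theorem}[Langer--Woracek]\label{thm:main}
Let $\h$ be an elementary indefinite Hamiltonian of kind \textup{(A)}. For $z\in\C$, let $V(\cdot,z)$ be an invertible solution of \eqref{eq:mat} on $(\sigma,s_+]$, and put
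\[
	U^-(z):=\bigl[\Gamma^-(z)W_\h(\cdot,z)^T\bigr]^T,\qquad
	U^+(z):=\bigl[\Gamma^+(z)V(\cdot,z)^T\bigr]^T .
\]
Then, for all $z\in\C$ and $t\in(\sigma,s_+]$,
\begin{equation}\label{eq:det}
	\det U^-(z)=1,\qquad \det U^+(z)=\det V(t,z),
\end{equation}
and
\begin{equation}\label{eq:fac}
	W_\h(t,z)=U^-(z)\,\RR(z)^T\,U^+(z)^{-1}\,V(t,z).
\end{equation}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:bv}\,(ii) and $W_\h(s_-,z)=I$ give \eqref{eq:det}. In particular, $U^+(z)$ is invertible. On $(\sigma,s_+]$ both $W_\h$ and $V$ solve \eqref{eq:mat}, so $W_\h(t,z)=C(z)V(t,z)$ with a matrix $C(z)$ independent of $t$. The transpose of Theorem~\ref{thm:bv}\,(iii) reads $C(z)U^+(z)=U^-(z)\RR(z)^T$, and \eqref{eq:fac} follows.
\end{proof}

\end{document}
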